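\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Schwarz lemma: variations of curves and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Chen and Nie. The first is the rigidity in the Schwarz lemmata of Yau, Royden and Tosatti when equality is attained at a point. The second is the Schwarz lemma for holomorphic sectional curvatures on complete almost Hermitian manifolds, which we deduce from a single identity for the speed of a family of curves. The proof uses no $J$-holomorphic discs, Bochner formula, comparison theorem or cut-off function, and the cut locus plays no role.
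\end{abstract}

\section{Introduction}

Ahlfors \cite{Ah} recognized the Schwarz lemma as a statement about curvature: a holomorphic map from the Poincar\'e disc to a surface of curvature at most $-1$ does not increase lengths. Heins \cite{He} added that if such a map preserves lengths at one point, then it does so everywhere (see also Minda \cite{Mi}). In higher dimensions one can estimate either the trace $\|df\|^2=\tr_g(f^*h)$ or the operator norm $\|df\|_0$ of a holomorphic map $f:(M,g)\to(N,h)$. The basic trace estimates are the following. All curvatures and torsions are those of the Chern connection, and the terminology is recalled in section 2.

\begin{thm}[Yau \cite{Ya}, Royden \cite{Ro}, Tosatti \cite{To}]\label{trace}
Let $f:M\to N$ be a non-constant holomorphic map of almost Hermitian manifolds. Suppose that $M$ is complete, has bounded torsion and bounded $(2,0)$ curvature, and satisfies $Ric^{(2)}\geq k$ with $k\leq0$. Let $K<0$, and assume one of the following.
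\begin{itemize}
\item[(a)] The bisectional curvature of $N$ is at most $K$. In this case put $c=1$.
\item[(b)] $N$ is K\"ahler and $H_N\leq K$. In this case put $c=\frac{d+1}{2d}$, where $d$ is the maximal complex rank of $df$.
\end{itemize}
Then
\begin{equation}\label{1.1}
\|df\|^2\leq \frac{k}{cK}.
\end{equation}
\end{thm}

For K\"ahler $M$ the torsion and the $(2,0)$ curvature vanish, and (a) and (b) give the estimates of Yau and Royden. Case (a) in general is Tosatti's. Chen and Nie extended the theorem of Heins to all three estimates.

\begin{thm}[Chen--Nie {\cite[Theorem 1.4]{CN}}]\label{equal}
If \eqref{1.1} is an equality at some point, then it is an equality at every point. Moreover $f$ is totally geodesic, that is, $\na df=0$, and $df$ has constant rank.
\end{thm}

For K\"ahler manifolds, the maps which occur here are described in \cite{CLN}. The second theorem of Chen and Nie, found independently by W.~Yu, concerns the operator norm. It extends results of Chen--Cheng--Lu \cite{CCL}, Royden \cite{Ro}, Yang--Chen \cite{YC} and Ni \cite{Ni} for complex manifolds.

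\begin{thm}[Chen--Nie {\cite[Theorem 1.6]{CN}}, W.~Yu \cite{YuW}]\label{main}
Let $f:(M,g)\to(N,h)$ be a holomorphic map of almost Hermitian manifolds. Suppose that $M$ is complete, has bounded torsion and bounded $(2,0)$ curvature, and has bisectional curvature bounded below. If $H_M\geq K_1$ and $H_N\leq K_2$, where $K_1\leq0$ and $K_2<0$, then
$$f^*h\leq\frac{K_1}{K_2}\,g.$$
In particular, $f$ is constant when $K_1=0$.
\end{thm}

The two existing proofs of Theorem \ref{main} have a local part and a global part. For the local part, Chen and Nie use the Gauss equation and $J$-holomorphic discs with prescribed $2$-jets, which come from \cite{IR}, while W.~Yu uses a Bochner formula. For the global part, both use a cut-off function, Calabi's trick at the cut locus, and the complex Hessian comparison theorem on almost Hermitian manifolds. The last result is itself substantial. Tosatti \cite{To} obtains it by constructing a smooth family of $J$-holomorphic discs along a geodesic, and C.~Yu \cite{YuC} and W.~Yu \cite{YuW} obtain it from a matrix Riccati inequality.

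We replace both parts by one identity, Proposition \ref{key}. It computes $\pa_z\pa_{\bar z}$ of the squared speed of a family of curves depending on a complex parameter $z$. The family need not be holomorphic in $z$. It only has to satisfy two infinitesimal conditions at $z=0$, which the exponential map provides and which holomorphic maps preserve. For a short curve and its image under $f$, the identity gives the local part. For a minimal geodesic, it gives an upper barrier for the squared distance $r^2$. The theorem then follows by minimizing $\|df\|_0^{-1}+\ve r^2$.

Several ideas are borrowed. Testing in the direction of greatest stretch goes back to \cite{CCL,Ro,Ni}. Minimizing an inverse square root plus a small distance term comes from the maximum principle of Omori \cite{Om} and its use by Yau \cite{Ya}. The closest precedent for Proposition \ref{key} is Tosatti's second variation of arclength \cite[\S4]{To}, where the Bianchi identity serves the same purpose; see also \cite{Yang} for second variation formulas on Hermitian manifolds. Our contribution is to dispense with holomorphic families and to let the same formula do the local work as well. For Theorem \ref{equal} we keep the idea of \cite{Mi,CN}, which is to apply the strong maximum principle. There the simplification is more modest: one inequality treats all three cases and gives $\na df=0$ at the same time, and the underlying estimate \eqref{1.1} no longer needs a Laplacian comparison theorem.

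Section 2 fixes the notation, and section 3 deduces Theorem \ref{equal} from Theorem \ref{trace}. Section 4 contains the identity. In section 5 we prove Theorem \ref{main}, and then Theorem \ref{trace} by the same argument. The proof of Theorem \ref{main} does not use section 3. All manifolds are connected, and $C$ denotes a positive constant, depending only on the dimension of $M$ and the assumed bounds, which may change from line to line.

\section{Preliminaries}

Let $(M,J,g)$ be an almost Hermitian manifold of real dimension $2m$. We extend $g=\langle\ ,\ \rangle$ and all other tensors complex linearly, and write $|X|^2=\langle X,\bar X\rangle$. The Chern connection $\na$ is characterized by $\na g=0$, $\na J=0$ and
\begin{equation}\label{T}
T(\xi,\bar\eta)=0\qquad\text{for all }\xi,\eta\in T^{1,0}M,
\end{equation}
where $T(X,Y)=\na_XY-\na_YX-[X,Y]$. Since $\na$ preserves types, $\na_XT$ also satisfies \eqref{T}. We write $\exp$ for the exponential map of $\na$, which will only be used near the zero section.

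Put $R(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$. The operator $R(X,Y)$ is skew-symmetric and preserves types. The first Bianchi identity \cite[Chapter III, Theorem 5.3]{KN} reads
\begin{equation}\label{bianchi}
\sum_{\rm cyclic}R(X,Y)Z=\sum_{\rm cyclic}\big((\na_XT)(Y,Z)+T(T(X,Y),Z)\big).
\end{equation}
For unit vectors $\xi,\eta\in T^{1,0}M$ and a unitary basis $e_1,\dots,e_m$, the bisectional, holomorphic sectional and second Ricci curvatures are
$$B(\xi,\eta)=R(\xi,\bar\xi,\eta,\bar\eta),\qquad H(\xi)=B(\xi,\xi),\qquad Ric^{(2)}(\eta)=\sum_iB(e_i,\eta).$$
For other nonzero vectors they are defined by normalizing. As in \cite{To,CN}, the torsion and the $(2,0)$ curvature are called bounded if
$$|T(\xi,\eta)|\leq C|\xi||\eta|,\qquad |R(\xi,\eta,\xi,\bar\eta)|\leq C|\xi|^2|\eta|^2\qquad(\xi,\eta\in T^{1,0}M).$$
By \eqref{T} and conjugation, the first bound then holds for all complex vectors.

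A smooth map $f:M\to N$ is holomorphic if $df\circ J=J_N\circ df$. We put $\|df\|^2=\sum_i|df(e_i)|^2$ and $\|df\|_0=\max_{|\xi|=1}|df(\xi)|$. The following fact is standard.

\begin{lem}\label{hol}
If $f$ is holomorphic and $\xi,\eta\in T^{1,0}_pM$, then $(\na_{\bar\xi}\,df)(\eta)=0$.
\end{lem}
\begin{proof}
By the definition of torsion and \eqref{T},
$$(\na_{\bar\xi}\,df)(\eta)-(\na_\eta df)(\bar\xi)=T^N(df\bar\xi,df\eta)-df\,T(\bar\xi,\eta)=0.$$
The first term on the left has type $(1,0)$ and the second has type $(0,1)$, so both vanish.
\end{proof}

\section{The case of equality}

Write $\na^2_{X,Y}=\na_X\na_Y-\na_{\na_XY}$. On functions, $\Delta=\sum_i\na^2_{\bar e_i,e_i}$ is a real elliptic operator without zeroth order term. It is one half of the Laplacian used in \cite{CN}. The next lemma combines the Chern--Lu formula \cite{Lu,To} with Royden's averaging \cite{Ro}. We include the proof.

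\begin{lem}\label{chernlu}
In the setting of Theorem \ref{trace}, let $\sigma$ be the restriction of $df$ to $T^{1,0}M$ and let $v=|\sigma|^2=\|df\|^2$. Then
\begin{equation}\label{3.1}
\Delta v\geq\sum_i|\na_{e_i}\sigma|^2+kv-cKv^2.
\end{equation}
\end{lem}
\begin{proof}
Let $(\ ,\ )$ be the Hermitian product on $\mathrm{Hom}(T^{1,0}M,f^*T^{1,0}N)$, and let $\xi$ be of type $(1,0)$. By Lemma \ref{hol}, all $(0,1)$ derivatives of $\sigma$ vanish. Hence $\na^2_{\xi,\bar\xi}\sigma=0$, and the Ricci identity together with \eqref{T} gives
$$\na^2_{\bar\xi,\xi}\sigma=\sigma\circ R(\xi,\bar\xi)-R^N(\sigma\xi,\ov{\sigma\xi})\circ\sigma.$$
Also $\xi v=(\na_\xi\sigma,\sigma)$, so $\na^2_{\bar\xi,\xi}v=|\na_\xi\sigma|^2+(\na^2_{\bar\xi,\xi}\sigma,\sigma)$. At a given point, choose the unitary basis so that the vectors $\eta_i=\sigma e_i$ are orthogonal. Summing over $\xi=e_i$, we find
$$\Delta v=\sum_i|\na_{e_i}\sigma|^2+\sum_jRic^{(2)}(e_j)|\eta_j|^2-S,\qquad S=\sum_{i,j}R^N(\eta_i,\bar\eta_i,\eta_j,\bar\eta_j).$$
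It remains to see that $S\leq cKv^2$. This is immediate in case (a). In case (b), put $\eta=\sum_je^{\sqrt{-1}\theta_j}\eta_j$ and average the inequality $R^N(\eta,\bar\eta,\eta,\bar\eta)\leq Kv^2$ over all the angles $\theta_j$. By the K\"ahler symmetries, the left side averages to $2S-\sum_jR^N(\eta_j,\bar\eta_j,\eta_j,\bar\eta_j)$. At most $d$ of the $\eta_j$ are nonzero, so
\[2S\leq Kv^2+K\sum_j|\eta_j|^4\leq K\Big(1+\frac1d\Big)v^2.\qedhere\]
\end{proof}

We use Hopf's strong maximum principle \cite[Theorem 3.5]{GT} in the following form: if $k\leq0$, then a smooth function $\psi$ on $M$ with $(\Delta+k)\psi\geq0$ which attains a non-negative maximum is constant.

\begin{proof}[Proof of Theorem \ref{equal}]
Let $v_0=k/(cK)$. Since $v\leq v_0$ and $K<0$, we have $kv-cKv^2=cKv(v_0-v)\geq k(v_0-v)$. Thus \eqref{3.1} gives
$$(\Delta+k)(v-v_0)\geq\sum_i|\na_{e_i}\sigma|^2\geq0.$$
The function $v-v_0$ attains its maximum value $0$, so it vanishes identically. The same inequality now forces $\na_{e_i}\sigma=0$ for all $i$. Together with Lemma \ref{hol} this gives $\na df=0$. Therefore $df$ commutes with parallel transport, and its rank is constant.
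\end{proof}

\section{Holomorphic sectional curvature and variations of curves}

Let $D\subset\mathbb C$ be a small disc about $0$, let $I$ be a compact interval, and let $F:D\times I\to M$ be a smooth map. We regard $F$ as a family of curves $t\mapsto F(z,t)$, and write
$$Z=\pa_zF,\qquad U=\pa_tF=u+\bar u,$$
where $u$ has type $(1,0)$. Covariant derivatives along $F$ are denoted by $\na_z,\na_{\bar z},\na_t$, and subscripts on functions denote partial derivatives.

\begin{defn}
The family $F$ is \emph{admissible} if, at every point of $\{0\}\times I$, the vector $Z$ has type $(1,0)$ and $\na_{\bar z}Z=0$.
\end{defn}

\begin{lem}\label{adm}
{\rm(i)} For any smooth curve $\gamma:I\to M$ and any smooth $(1,0)$ vector field $V$ along $\gamma$, the family
$$F(z,t)=\exp_{\gamma(t)}\big(zV(t)+\bar z\bar V(t)\big)$$
is admissible, and $Z(0,t)=V(t)$.

{\rm(ii)} If $F$ is admissible and $f:M\to N$ is holomorphic, then $f\circ F$ is admissible.
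\end{lem}
\begin{proof}
(i) Write $z=x+\sqrt{-1}y$. At $z=0$ we have $\pa_xF=V+\bar V$ and $\pa_yF=\sqrt{-1}(V-\bar V)$, so $Z=V$. The two coordinate axes are mapped to $\na$-geodesics. Hence at $z=0$,
$$4\na_{\bar z}Z=\na_x\pa_xF+\na_y\pa_yF+\sqrt{-1}\,T(\pa_yF,\pa_xF)=-2T(V,\bar V)=0.$$

(ii) At $z=0$ the vector $df(Z)$ has type $(1,0)$, and $\na_{\bar z}(df(Z))=(\na_{\bar Z}df)(Z)+df(\na_{\bar z}Z)=0$ by Lemma \ref{hol}.
\end{proof}

Here is the identity on which the proof of Theorem \ref{main} rests.

\begin{prop}\label{key}
Let $F$ be admissible. Along $z=0$ put $\tau=T(Z,u)$ and $W=\na_tZ+\tau$. Then along $z=0$ we have $(|u|^2)_z=\langle W,U\rangle$ and
\begin{equation}\label{4.1}
(|u|^2)_{z\bar z}=|W|^2-R(Z,\bar Z,u,\bar u)+2\re\big(R(u,Z,u,\bar Z)+\langle T(\bar Z,\tau),U\rangle\big).
\end{equation}
\end{prop}
\begin{proof}
On all of $D\times I$ we have $\na_zU=\na_tZ+T(Z,U)$, and at $z=0$ this equals $W$ by \eqref{T}. As $U$ is real and $|u|^2=\frac12\langle U,U\rangle$, at $z=0$ we get
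$$(|u|^2)_z=\langle W,U\rangle,\qquad (|u|^2)_{z\bar z}=|W|^2+\langle\na_{\bar z}\na_zU,U\rangle.$$
Now apply $\na_{\bar z}$ to the formula for $\na_zU$. Along $z=0$ both $\na_{\bar z}Z$ and $\na_t\na_{\bar z}Z$ vanish, and $\na_{\bar z}U=\na_t\bar Z+\bar\tau$ with $\na_t\bar Z$ of type $(0,1)$. Using \eqref{T}, we obtain
$$\na_{\bar z}\na_zU=R(\bar Z,u+\bar u)Z+(\na_{\bar Z}T)(Z,u)+T(Z,\bar\tau).$$
In the Bianchi identity \eqref{bianchi} for $\bar Z,Z,u$, four of the six torsion terms vanish by \eqref{T}. What remains is
$$(\na_{\bar Z}T)(Z,u)=R(\bar Z,Z)u+R(Z,u)\bar Z+R(u,\bar Z)Z+T(\bar Z,\tau).$$
On substituting, $R(\bar Z,u)Z$ cancels $R(u,\bar Z)Z$, and so
$$\na_{\bar z}\na_zU=-R(Z,\bar Z)u+2\re\big(R(Z,u)\bar Z+T(\bar Z,\tau)\big).$$
Pairing with $U$ and using $R(Z,u,\bar Z,u)=R(u,Z,u,\bar Z)$ gives \eqref{4.1}.
\end{proof}

We first apply the identity when the curve moves in its own complex direction.

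\begin{cor}\label{local}
Let $F$ be admissible, and suppose that $u=Z\neq0$ at a point $(0,t_0)$. Then at this point
$$(\log|u|^2)_{z\bar z}\geq-H(u)|u|^2,$$
with equality if $\na_tZ=0$ there.
\end{cor}
\begin{proof}
By skew-symmetry, $\tau=0$ and $R(u,Z,u,\bar Z)=0$. So $W=\na_tZ$ has type $(1,0)$, and Proposition \ref{key} gives
$$(\log|u|^2)_{z\bar z}=-H(u)|u|^2+\frac{|W|^2|u|^2-|\langle W,\bar u\rangle|^2}{|u|^4}.$$
The last term is non-negative by the Cauchy--Schwarz inequality, and it is zero if $W=0$.
\end{proof}

For the second application, suppose that $M$ is complete, with bounded torsion and bounded $(2,0)$ curvature. Fix $o\in M$ and let $r$ be the Riemannian distance from $o$. Given $p\in M$, choose a minimal geodesic $\gamma:[0,1]\to M$ of $g$ from $o$ to $p$; it has constant speed $r(p)$. Given a unit vector $\xi\in T_p^{1,0}M$, let $\xi(t)$ be the $\na$-parallel field along $\gamma$ with $\xi(1)=\xi$, and put
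$$\vp_\xi(z)=\exp_p(z\xi+\bar z\bar\xi).$$

\begin{cor}\label{global}
There is a smooth function $E$ near $0\in\mathbb C$ such that $E\geq r^2\circ\vp_\xi$, $E(0)=r^2(p)$, and
$$|E_z(0)|\leq C\big(1+r^2(p)\big),\qquad E_{z\bar z}(0)\leq C\big(1+r^2(p)\big)-2\int_0^1t^2R\big(\xi(t),\bar\xi(t),u,\bar u\big)\,dt,$$
where $u$ is the $(1,0)$ part of $\gamma'$. The constant $C$ is independent of $p$ and $\xi$.
\end{cor}
\begin{proof}
Take the family of Lemma \ref{adm}(i) with $V(t)=t\xi(t)$, and let
$$E(z)=\int_0^1|U|^2dt=2\int_0^1|u|^2dt.$$
The curve $F(z,\cdot)$ joins $o$ to $\vp_\xi(z)$, so $E(z)\geq r^2(\vp_\xi(z))$, with equality at $z=0$. Along $z=0$ we have $|Z|\leq1$, $|\na_tZ|=1$ and $|u|\leq|U|=r(p)$. Hence $|\tau|\leq Cr(p)$ and $|W|\leq1+Cr(p)$, and the last term of \eqref{4.1} is at most $Cr^2(p)$. Now integrate the two formulas of Proposition \ref{key} over $[0,1]$.
\end{proof}

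\section{The Schwarz lemma on almost Hermitian manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f$ is not constant. Then $w=1/\|df\|_0$ is a continuous function from $M$ to $(0,\infty]$, and $w_0=\inf_Mw$ is finite. Since $M$ is complete, for each $\ve>0$ the function $w+\ve r^2$ attains its minimum at some point $p=p_\ve$. For every $q\in M$,
$$w_0+\ve r^2(p_\ve)\leq w(p_\ve)+\ve r^2(p_\ve)\leq w(q)+\ve r^2(q).$$
It follows that
\begin{equation}\label{5.1}
w(p_\ve)\to w_0\qquad\text{and}\qquad\delta:=\ve\big(1+r^2(p_\ve)\big)\to0\qquad\text{as }\ve\to0.
\end{equation}

Choose a unit vector $\xi\in T_p^{1,0}M$ with $|df(\xi)|=1/w(p)$. Take a short curve with velocity $\xi+\bar\xi$ at $t=0$, extend $\xi$ to a $\na$-parallel field $V$ along it, and form the family $F$ of Lemma \ref{adm}(i). Then $u(z,0)$ is a $(1,0)$ vector at $\vp_\xi(z)$, and it equals $\xi$ when $z=0$. So the function
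$$\mu(z)=\frac{|u(z,0)|}{|df(u(z,0))|}$$
is smooth near $0$, with $\mu\geq w\circ\vp_\xi$ and $\mu(0)=w(p)$. Both $F$ and $f\circ F$ satisfy the hypotheses of Corollary \ref{local} at $(0,0)$, and for $F$ equality holds. Therefore, at $z=0$,
\begin{equation}\label{5.2}
-2(\log\mu)_{z\bar z}\geq H_M(\xi)-H_N(df(\xi))\,|df(\xi)|^2\geq K_1-\frac{K_2}{\mu^2}.
\end{equation}

Let $E$ be given by Corollary \ref{global} for the same $p$ and $\xi$. As the bisectional curvature is bounded below, we have $\ve|E_z(0)|\leq C\delta$ and $\ve E_{z\bar z}(0)\leq C\delta$. The smooth function $\mu+\ve E$ lies above $(w+\ve r^2)\circ\vp_\xi$ and agrees with it at $0$, so it has a local minimum at $0$. Thus at $z=0$,
\begin{equation}\label{5.3}
-2\mu^2(\log\mu)_{z\bar z}=2|\mu_z|^2-2\mu\mu_{z\bar z}\leq2\ve^2|E_z|^2+2\ve\mu E_{z\bar z}.
\end{equation}
Combining \eqref{5.2} and \eqref{5.3}, we get
$$K_1w(p_\ve)^2-K_2\leq C\delta^2+C\delta\,w(p_\ve).$$
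Letting $\ve\to0$ and using \eqref{5.1}, we obtain
\begin{equation}\label{5.4}
K_1w_0^2\leq K_2.
\end{equation}
Since $K_2<0$, this forces $K_1<0$ and $w_0^2\geq K_2/K_1$. Hence $\|df\|_0^2\leq K_1/K_2$ on $M$, which is the assertion.
\end{proof}

The trace estimate follows by summing the same argument over a basis. This makes the proof of Theorem \ref{equal} self-contained as well.

\begin{proof}[Proof of Theorem \ref{trace}]
Let $v=\|df\|^2$ and $w=v^{-1/2}$, and define $w_0$, $p=p_\ve$ and $\delta$ as above, so that \eqref{5.1} holds. Let $e_1,\dots,e_m$ be a unitary basis at $p$. Since $|e_iv|^2\leq v|\na_{e_i}\sigma|^2$, Lemma \ref{chernlu} gives $\Delta\log v\geq k-cKv$ at $p$.

Put $\mu_i=w\circ\vp_{e_i}$. By Lemma \ref{adm}(i), $(\psi\circ\vp_{e_i})_{z\bar z}(0)=\na^2_{\bar e_i,e_i}\psi$ for every smooth function $\psi$ near $p$. Hence $\Delta\log v(p)=-2\sum_i(\log\mu_i)_{z\bar z}(0)$. Let $E_i$ be given by Corollary \ref{global} for $\xi=e_i$, with the same geodesic for all $i$. The fields $e_i(t)$ remain unitary, so $\sum_iR(e_i(t),\bar e_i(t),u,\bar u)\geq k|u|^2$, and therefore $\ve\sum_i(E_i)_{z\bar z}(0)\leq C\delta$. Each $\mu_i+\ve E_i$ has a local minimum at $0$. Summing \eqref{5.3} over $i$ gives, at $p$,
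$$kw^2-cK\leq w^2\Delta\log v\leq C\delta^2+C\delta w.$$
In the limit $kw_0^2\leq cK<0$, which implies \eqref{1.1}.
\end{proof}

\begin{remk}
The signs of $K_1$ and $K_2$ were not used in deriving \eqref{5.4}. If $M$ is compact, then $w_0>0$. So \eqref{5.4} also shows that $f$ is constant when $M$ is compact, $K_1>0$ and $K_2\leq0$, as in \cite{CN,YuW}.
\end{remk}

\begin{remk}
W.~Yu \cite{YuW} proves Theorem \ref{main} under the weaker assumptions that $B\geq-C(1+r)^2$, that the torsion is bounded by $C(1+r)$, and that the $(2,0)$ curvature is bounded by $C(1+r)^2$. The proof above covers this case with one change. In Corollary \ref{global} take $V(t)=t^s\xi(t)$, where $s$ is the least integer with $s\geq1+r^2(p)$; a test field of this form is also used in \cite{To}. Since $r\leq r(p)$ along $\gamma$, we have $|W|\leq Cst^{s-1}$, and the right side of \eqref{4.1} is at most $Cs^2t^{2s-2}$. Integration gives $|E_z(0)|\leq Cr(p)$ and $E_{z\bar z}(0)\leq Cs\leq C(1+r^2(p))$. These are the only estimates on $E$ used in the proof of Theorem \ref{main}.
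\end{remk}

\end{document}
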